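# Sharp growth thresholds for Deninger's functional equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deninger proved that a Nevanlinna-class solution of $f(z^N)^N=\prod_{\zeta^N=1}f(\zeta z)$ has no nonconstant outer factor. For $s$ simultaneous equations he conjectured that cyclic solutions of growth $\exp(C\log^\gamma\frac1{1-|z|})$ are constant when $\gamma<s$. We extend his theorem to positive $\gamma$ and disprove the conjecture for every $s$. For $s=1,2$ we find the exact range in which it holds, including endpoints. For every $s$, nonconstant invertible solutions exist if and only if $\gamma>s/2$. We also prove the conjecture's intended application to invariant measures unconditionally.

## 1. Introduction

Let $S$ be the multiplicative monoid generated by pairwise coprime integers $N_1,\dots,N_s\ge2$, where $s\ge1$. A *solution* is a holomorphic function $f\not\equiv0$ on the unit disc such that
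$$
f(z^N)^N=\prod_{\zeta^N=1}f(\zeta z)\qquad(N\in S).\tag{1}
$$

Put $L=L(r)=\log\frac e{1-r}$. Let $\mathcal A_\gamma$ be the algebra of holomorphic functions with $\log|f(z)|\le C_fL(|z|)^\gamma$. It carries the inductive limit topology of the norms $\sup|f|e^{-RL^\gamma}$, $R>0$. A function $f$ is *cyclic* if $f\mathcal A_\gamma$ is dense in $\mathcal A_\gamma$. In particular, units are cyclic.

Let $\mathcal N_\gamma$ consist of the quotients $g_1/g_2$ with $g_i\in\mathcal A_\gamma$ and $g_2$ zero-free. Thus $\mathcal N_0$ is the Nevanlinna class. A zero-free function in $\mathcal N_\gamma$ has a *$\kappa_\gamma$-singular measure*, recalled in §2. It plays the role of the singular factor, while cyclic functions play the role of outer functions.

### Previous results

Deninger [D] proved the following.

* Every solution in $\mathcal N_0$ is a constant times a quotient of singular inner functions. It is therefore determined, up to a constant, by its singular measure (Theorem 5).
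* Solutions in $\mathcal N_\gamma$ have no zeros if $\gamma<s$ (Theorem 55).
* Suitable products $\prod_{N\in S}\alpha(z^N)$ give solutions in $\mathcal N_s$, including nonconstant units of $\mathcal A_s$ (Theorem 49).

He proposed the following extension of the first result.

**Conjecture** ([D, Conjecture 56]). *If $0\le\gamma<s$, every solution that is cyclic in $\mathcal A_\gamma$ is constant.*

He proved this for $\gamma=0$, and used it as a hypothesis in his results on thinness of invariant measures (Theorem 57 and Corollary 58). Hanine [H] proved the other conjecture of [D], which characterizes cyclic functions. Later work treats cyclicity in growth spaces [BLM] and the additive form of (1) for positive measures [BP]. To my knowledge, no case $0<\gamma<s$ of the conjecture has been decided.

### New results

The first theorem extends Deninger's Theorem 5.

**Theorem 1.** *Let $0<\gamma<\min(1,s/2)$. Two solutions in $\mathcal N_\gamma$ with the same $\kappa_\gamma$-singular measure differ by a constant factor.*

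*This uniqueness fails among zero-free solutions whenever $\gamma>s/2$, and also for $\gamma=s/2$ if $s\le2$. Thus for $s=1,2$ the range $\gamma<s/2$ is exact.*

The second lowers the exponent $s$ for invertible solutions to its optimal value.

**Theorem 2.** *For every $s\ge1$, a nonconstant solution that is a unit of $\mathcal A_\gamma$ exists if and only if $\gamma>s/2$.*

*More precisely, given any zero-free solution $f$ and any $d\ge1$, there is a zero-free solution $g=f+O(z^{d+1})$ such that, for $|z|=r$ close to $1$,*
$$
\bigl|\log|g(z)|\bigr|\le L^{s/2}\exp\bigl(C_S\sqrt{\log L}\,\log\log L\bigr).\tag{2}
$$

**Theorem 3.** *The assertion "every solution that is cyclic in $\mathcal A_\gamma$ is constant" is true or false as follows.*

| | true for | false for |
|---|---|---|
| $s=1$ | $0\le\gamma\le1/2$ | $\gamma>1/2$ |
| $s=2$ | $0\le\gamma<1$ | $\gamma\ge1$ |
| $s\ge3$ | $0\le\gamma<1$ | $\gamma>s/2$ |

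Although the conjecture is false, its intended consequence holds. Neither ergodicity nor a second generator is needed.

**Theorem 4.** *Let $\nu$ be a finite positive singular measure on the circle, invariant under $\zeta\mapsto\zeta^N$ for one $N\ge2$. Then $\nu$ is carried by countably many closed sets, each of which is $\kappa_\gamma$-Carleson for all $\gamma>0$. In the terminology of [D], $\nu$ is $\kappa_\gamma$-thin for all $\gamma>0$.*

Hence the conclusions of [D, Theorem 57 and Corollary 58] hold unconditionally. By [D, Theorem 53(3)], every singular $S$-invariant ergodic probability measure lies in the image of Deninger's map $\Lambda_S$.

For $s\ge3$ and $1\le\gamma\le s/2$, I do not decide the uniqueness in Theorem 1 or the assertion in Theorem 3. In that range Theorem 2 settles the case of units.

## 2. Notation and quoted results

We write $\mathbb T=\mathbb R/\mathbb Z$ and $e_k(x)=e^{2\pi ikx}$. Lebesgue measure is denoted by $|\cdot|$, and the Poisson kernel by $P_r$.

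A *series* is a formal sum $u=\sum_{k\ne0}\hat u(k)e_k$ with $\hat u(-k)=\overline{\hat u(k)}$. It is *invariant* if $\hat u(Nk)=\hat u(k)$ for all $N\in S$ and all $k$. When $\sum_{k\ge1}\hat u(k)z^k$ converges in the disc, put
$$
u_r=\sum_k\hat u(k)r^{|k|}e_k,\qquad
g_u(z)=\exp\Bigl(-2\sum_{k\ge1}\hat u(k)z^k\Bigr).
$$
Then $\log|g_u(re^{2\pi ix})|=-u_r(x)$. Every zero-free $f$ equals $f(0)g_u$ for a unique $u$. Taking logarithms in (1) shows that $f$ is a solution exactly when $u$ is invariant.

Call an integer *primitive* if no $N_i$ divides it. Every $k\ne0$ is uniquely of the form $k'\prod_iN_i^{v_i(k)}$ with $k'$ primitive. For a real trigonometric polynomial $\phi$ of mean zero, define an invariant series $\Pi\phi$ by
$$
\widehat{\Pi\phi}(k)=\sum_{l\ne0:\ l'=k'}\hat\phi(l).
$$

Let $T_N\phi(x)=\phi(Nx)$, and let
$$
U_N\phi(x)=\frac1N\sum_{j=0}^{N-1}\phi\Bigl(\frac{x+j}N\Bigr)
$$
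be its adjoint. Thus $U_Ne_k=e_{k/N}$ if $N\mid k$, and $U_Ne_k=0$ otherwise. We have $\Pi T_N=\Pi$ for $N\in S$.

### Premeasures

For $\gamma>0$ put
$$
\kappa_\gamma(t)=\frac1{\Gamma(\gamma+1)}\int_0^t|\log x|^\gamma dx\asymp t\log^\gamma(e/t).
$$
A nonempty closed null set $F$, with complementary arcs $J$, is *$\kappa_\gamma$-Carleson* if
$$
\sum_J\kappa_\gamma(|J|)\asymp\int_{\mathbb T}\log^\gamma\frac e{\operatorname{dist}(x,F)}\,dx<\infty.\tag{3}
$$

A *premeasure* $\mu$ is a finitely additive real function on arcs, with $\mu(\mathbb T)=0$, that tends to $0$ along sequences of arcs decreasing to $\emptyset$. It has *bounded $\kappa_\gamma$-variation* if $\sum|\mu(J)|\le C\sum\kappa_\gamma(|J|)$ for all finite partitions of $\mathbb T$ into arcs. Its *$\kappa_\gamma$-singular measure* is then determined by the absolutely convergent sums
$$
\mu_{\rm sing}(F)=-\sum_J\mu(J),
$$
where $F$ is $\kappa_\gamma$-Carleson and $J$ runs over its complementary arcs.

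We use four known results.

**(A) Representation** ([K2], [H, §3]; see [D, Theorem 28 and Proposition 24]). Put $H(x)=\mu([0,x))$ and $u_r=P_r'*H$. The map $\mu\mapsto g_u$ is a group isomorphism from the premeasures of bounded $\kappa_\gamma$-variation onto the zero-free $f\in\mathcal N_\gamma$ with $f(0)=1$. The function is a solution exactly when $\mu$ is invariant under $x\mapsto Nx$ for all $N\in S$. The singular measure of a zero-free $f$ is defined to be that of the premeasure of $f/f(0)$.

**(B) Cyclicity** ([K1] for $\gamma=1$, [H] for $\gamma>0$). A function in $\mathcal A_\gamma$ is cyclic if and only if it is zero-free and its $\kappa_\gamma$-singular measure vanishes.

**(C) Unit equations** ([ESS, Theorem 1.1]). If $\Gamma\subset\mathbb Q^\times$ is a finitely generated group, then $x_1+\dots+x_t=1$ has finitely many solutions in $\Gamma^t$ with no vanishing nonempty subsum.

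**(D) Martingale inequalities** ([Bu], [Da]). For real martingale differences $d_k$ and $p\ge2$,
$$
\Bigl\|\sum d_k\Bigr\|_p\le p\Bigl(\sum\|d_k\|_p^2\Bigr)^{1/2},\qquad
\mathbb E\sup_n\Bigl|\sum_{k\le n}d_k\Bigr|\le C\,\mathbb E\Bigl(\sum d_k^2\Bigr)^{1/2}.
$$

## 3. Rigidity from an $L^p$ bound

Counting lattice points in a simplex gives $\#\{N\in S:N\le x\}\sim c_S\log^sx$ with $c_S>0$. By partial summation, for each fixed $t>0$,
$$
\sum_{N\in S}r^{tN}\sim c_SL(r)^s\qquad(r\to1).\tag{4}
$$
Put $V=V(r)=\sum_{N\in S}r^{2N}$.

The next lemma is an Abel-summed form of a known central limit theorem; see Philipp [P] and Fukuyama–Petit [FP] for this use of unit equations.

**Lemma 5.** *Let $\phi$ be a real trigonometric polynomial with primitive frequencies, and let $X_r=(\Pi\phi)_r$. As $r\to1$, the functions $X_r/\sqrt V$ converge in moments, and hence in distribution, to the centred normal law of variance $\|\phi\|_2^2$.*

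*Proof.* Write $X_r=\sum a_le_l$. The $a_l$ are uniformly bounded. By (4), $\sum|a_l|=O(V)$ and $\|X_r\|_2^2/V\to\|\phi\|_2^2$. For an integer $q\ge1$,
$$
\int X_r^q=\sum_{l_1+\dots+l_q=0}a_{l_1}\cdots a_{l_q}.
$$

Call a zero-sum tuple of frequencies *minimal* if no proper nonempty subsum vanishes. All frequencies lie in a fixed finitely generated subgroup of $\mathbb Q^\times$. By (C), each $l_1$ begins only $O(1)$ minimal tuples of a given length. The minimal tuples of that length therefore have total absolute weight $O(V)$.

Every zero-sum tuple splits into minimal blocks of length at least two. If some block has length at least three, there are at most $(q-1)/2$ blocks. Such tuples contribute $O(V^{(q-1)/2})$. This settles odd $q$.

For even $q$, the remaining tuples split into pairs $(l,-l)$. Each of the $(q-1)!!$ pairings contributes $\|X_r\|_2^q$. A tuple compatible with two pairings has at most $q/2-1$ distinct values $|l_i|$, so the overcount is $O(V^{q/2-1})$. This gives the Gaussian moments. ∎

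**Proposition 6.** *Let $u$ be invariant, and suppose that $\|u_r\|_p=O(L^\gamma)$ for some $p>1$. Then $u=0$ in each of the following cases:*

1. *$\gamma<s/2$;*
2. *$\gamma=s/2$ and $u_r\ge-CL^{s/2}$ for all $r$.*

*Proof.* Let $\phi_d=\sum\hat u(k)e_k$, summed over primitive $k$ with $|k|\le d$, and let $X_r=(\Pi\phi_d)_r$. By (4),
$$
V^{-1}\int u_rX_r\longrightarrow\|\phi_d\|_2^2.
$$
Choose an even integer $q\ge p/(p-1)$. Hölder's inequality and Lemma 5 give
$$
\|\phi_d\|_2^2\le C_q\|\phi_d\|_2\,\limsup_{r\to1}\frac{\|u_r\|_p}{\sqrt V},
$$
where $C_q$ does not depend on $d$. In case 1 every $\phi_d$ vanishes, so $u=0$.

In case 2 we obtain $\rho^2:=\sum_{k\text{ primitive}}|\hat u(k)|^2<\infty$. By Parseval's identity,
$$
\frac{\|u_r-X_r\|_2^2}V\le\sum_{k\text{ primitive},\ |k|>d}|\hat u(k)|^2,
$$
which tends to $0$ as $d\to\infty$, uniformly in $r$. By Lemma 5, $u_r/\sqrt V$ converges in distribution to the centred normal law of variance $\rho^2$. These functions are uniformly bounded below as $r\to1$. Hence $\rho=0$. ∎

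## 4. A vanishing singular measure forces an $L^p$ bound

Bounded $\kappa_\gamma$-variation gives only an $L^1$ bound. We improve it by showing that, under invariance, substantial mass on a small set persists on smaller and smaller subsets. It would then appear in the singular measure.

**Proposition 7.** *Let $0<\gamma<1$ and $N\ge2$. Let $\mu$ be a premeasure of bounded $\kappa_\gamma$-variation, invariant under $Tx=Nx$, with $\mu_{\rm sing}=0$. Then its series satisfies*
$$
\|u_r\|_p=O(L^\gamma)\qquad(1\le p<1/\gamma).
$$

*Proof.* Points are Carleson sets, so $\mu$ has no atoms. Thus $H(x)=\mu([0,x))$ is continuous on $\mathbb T$.

Let $\mathcal D_n$ be the partition into intervals $[jN^{-n},(j+1)N^{-n})$. A union of such intervals is a *set of level $n$*. Let $M_n$ equal $\mu(I)/|I|$ on $I\in\mathcal D_n$. Bounded variation gives
$$
\|M_n\|_1\le Cn^\gamma\qquad(n\ge1).\tag{5}
$$

Fix $\beta\in(\gamma,1)$ and put $\delta=\beta-\gamma$. Choose an integer $A$ with $(A-1)\delta\ge2$. Then choose an integer $Q_*\ge3$ such that $\exp(2-Q^{1-\beta})\le Q^{-A}$ for all $Q\ge Q_*$.

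*Step 1: shrinking a set.* Let $B$ have level $n$ and $|B|\le1/Q$, where $Q\ge Q_*$ is an integer. We construct $B'\subset B$ of level $(Q+1)n$ such that
$$
|B'|\le Q^{-A},\qquad|\mu(B\setminus B')|\le Cn^\gamma Q^{-\delta}.\tag{6}
$$
Put
$$
m=Qn,\qquad Z=\sum_{k=0}^{m-1}1_B\circ T^k,\qquad B'=B\cap\{Z>mQ^{-\beta}\}.
$$

Write $Z=\sum_{i=0}^{n-1}Z_i$, where $Z_i=\sum_{t=0}^{Q-1}1_B\circ T^{i+tn}$. The summands of each $Z_i$ depend on disjoint blocks of digits, so they are independent. By convexity,
$$
\int e^{Z/n}\le\frac1n\sum_i\int e^{Z_i}=(1+(e-1)|B|)^Q\le e^2.
$$
Markov's inequality gives $|B'|\le\exp(2-Q^{1-\beta})\le Q^{-A}$.

Next let $E=B\setminus B'$ and $W=\sum_{k=0}^{m-1}1_E\circ T^k$. If $W(x)>0$, let $k_0$ be the first index with $T^{k_0}x\in E$. Then $W(x)\le Z(T^{k_0}x)\le mQ^{-\beta}$. Thus $0\le W\le mQ^{-\beta}$ everywhere.

The function $W$ is constant on the intervals of $\mathcal D_{3m}$. Invariance and (5) give
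$$
m|\mu(E)|=\Bigl|\int WM_{3m}\Bigr|\le CmQ^{-\beta}(Qn)^\gamma.
$$
This proves (6).

*Step 2: iteration.* Start from $(B_0,n_0,Q_0)=(B,n,Q)$ and put
$$
B_{j+1}=B_j',\qquad n_{j+1}=(Q_j+1)n_j,\qquad Q_{j+1}=Q_j^A.
$$
The numbers $\epsilon_j=n_j^\gamma Q_j^{-\delta}$ satisfy $\epsilon_{j+1}/\epsilon_j\le(Q_j+1)/Q_j^2\le1/2$.

Consider the intervals of $\mathcal D_n$ outside $B$ and, for each $j$, the intervals of $\mathcal D_{n_{j+1}}$ in $B_j\setminus B_{j+1}$. They are disjoint and have total length $1$. The sum of $\kappa_\gamma(|I|)$ over them is finite, because
$$
n_{j+1}^\gamma|B_j|\le2n_j^\gamma Q_j^{\gamma-1}\le2\epsilon_j.
$$
Their interiors are therefore the complementary arcs of a $\kappa_\gamma$-Carleson set $F$. Since $\mu$ has no atoms,
$$
0=\mu_{\rm sing}(F)=\mu(B)-\sum_{j\ge0}\mu(B_j\setminus B_{j+1}).
$$
By (6), $|\mu(B)|\le Cn^\gamma Q^{-\delta}$.

*Step 3: the martingale bound.* If $0<|B|\le1/Q_*$, take $Q=\lfloor1/|B|\rfloor$. For larger sets use (5). We obtain
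$$
|\mu(B)|\le Cn^\gamma|B|^\delta
$$
for every set $B$ of level $n$. Applying this to $\{M_n>tn^\gamma\}$ and $\{M_n<-tn^\gamma\}$ gives
$$
|\{|M_n|>tn^\gamma\}|\le Ct^{-1/(1-\delta)}.
$$
Since $\beta$ may be arbitrarily close to $1$, it follows that $\|M_n\|_p\le C_pn^\gamma$ for $1\le p<1/\gamma$.

*Step 4: the Poisson integral.* Let $H_k$ be the piecewise linear interpolant of $H$ at the points $jN^{-k}$. Then $H_k'=M_k$ and $H_k\to H$ uniformly. The difference $H_{k+1}-H_k$ vanishes at these points, so
$$
\|H_{k+1}-H_k\|_p\le N^{-k}\|M_{k+1}-M_k\|_p.
$$
Summing gives $\|H-H_n\|_p\le CN^{-n}n^\gamma$. Now
$$
u_r=P_r*M_n+P_r'*(H-H_n),\qquad\|P_r'\|_1\le\frac4{1-r}.
$$
Take the least $n\ge1$ with $N^{-n}\le1-r$. Then $\|u_r\|_p\le Cn^\gamma=O(L^\gamma)$. ∎

## 5. Units of minimal growth

Averaging a polynomial over dilations by $S$ preserves its image under $\Pi$ and makes it small outside a small set. We truncate it on that set and repeat. Iterated truncation is familiar from [dLKK]. The point here is to control its effect on the invariant series in the uniform norm.

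Let $\mathcal P_n$ be the space of real trigonometric polynomials of degree less than $2^n$. Let $K_d$ be the Fejér kernel, with $\hat K_d(k)=(1-|k|/(d+1))_+$. Define
$$
\|u\|_{(n)}=\max_{0\le d<2^n}\|K_d*u\|_\infty .
$$
These seminorms increase with $n$, and $|\hat u(k)|\le2\|u\|_{(n)}$ for $|k|\le2^{n-1}$. Define also the class of weights
$$
\mathcal W_n=\Bigl\{T_Mh:\ M\in S,\ h\in\mathcal P_n,\ h\ge0,\ \int h=1\Bigr\}.
$$
For $a\in\mathbb Z_{\ge0}^s$ write $\mathbf N^a=\prod_iN_i^{a_i}$. In this section, constants depend only on $S$ unless indicated otherwise.

**Lemma 8.** *If $1\le n\le m$ and $\phi\in\mathcal P_m$ has mean zero, then*
$$
\|\Pi\phi\|_{(n)}\le(2m)^s\sup_{w\in\mathcal W_n}\Bigl|\int\phi w\Bigr|.
$$

*Proof.* Let $a^\pm$ be the positive and negative parts of $a\in\mathbb Z^s$. Checking on each $e_k$, $k\ne0$, gives the coefficientwise identity
$$
\Pi\phi=\sum_{a\in\mathbb Z^s}T_{\mathbf N^{a^+}}U_{\mathbf N^{a^-}}\phi.
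$$
Let $d<2^n$. A term with some $a_i\le-m$ is zero. A term with some $a_i\ge m$ is annihilated by convolution with $K_d$. At most $(2m)^s$ terms remain, and each satisfies
$$
(K_d*T_MU_{M'}\phi)(x)=\int\phi\cdot T_{M'}U_M[K_d(x-\cdot)].
$$
The weight on the right belongs to $\mathcal W_n$. ∎

**Lemma 9.** *Let $\phi\in\mathcal P_n$ have mean zero, and let $m\ge n\ge1$, $p\ge2$ and $w\in\mathcal W_n$. Then*
$$
\Bigl\|m^{-s}\sum_{a\in\{0,\dots,m-1\}^s}T_{\mathbf N^a}\phi\Bigr\|_{L^p(w\,dx)}
\le(3p)^s(n/m)^{s/2}\|\phi\|_\infty.
$$

*Proof.* Put $F_0=\phi$ and $F_i=\sum_{k=0}^{m-1}T_{N_i^k}F_{i-1}$. We prove by induction on $i$ that
$$
\sup_{M\in S}\|T_MF_i\|_{L^p(w\,dx)}\le(3p\sqrt{mn})^i\|\phi\|_\infty.
$$
The case $i=0$ is clear, and the case $i=s$ gives the lemma.

Every frequency $l$ of $F_{i-1}$ is nonzero and has $0\le v_i(l)<n$. Hence $T_MF_i=\sum_kd_k$, with $k$ running over $m$ consecutive nonnegative integers. Here each $d_k$ has the form $T_{M'}F_{i-1}$, and its frequencies satisfy $k\le v_i(l)<k+n$. There is also an integer $b$ such that all nonzero frequencies of $w$ satisfy $b\le v_i(l)<b+n$.

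Let $\mathcal G_k$ be the σ-algebra generated by $x\mapsto N_i^kx$. These σ-algebras decrease, and $d_k$ is $\mathcal G_k$-measurable. Lebesgue conditional expectation onto $\mathcal G_k$ retains exactly the frequencies divisible by $N_i^k$.

Suppose $|k-b|\ge n$. Let $l_1$ be a frequency of $d_k$ and $l_2$ a frequency of $w$. If $N_i^{k+n}$ divided $l_1+l_2$, we would have $l_2\ne0$ and $v_i(l_1)=v_i(l_2)$. This is impossible, because $[k,k+n)$ and $[b,b+n)$ are disjoint. Thus $\mathbb E(d_kw\mid\mathcal G_{k+n})=0$. Equivalently, $d_k$ has conditional mean zero given $\mathcal G_{k+n}$ under the probability measure $w\,dx$.

Set aside the fewer than $2n$ indices with $|k-b|<n$, and split the rest into residue classes modulo $n$. Each class, read in decreasing order, is a martingale difference sequence for $w\,dx$ with at most $2m/n$ terms. By (D),
$$
\|T_MF_i\|_{L^p(w\,dx)}\le\bigl(2n+np\sqrt{2m/n}\bigr)\max_k\|d_k\|_{L^p(w\,dx)}.
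$$
The factor in parentheses is at most $3p\sqrt{mn}$. ∎

**Lemma 10.** *There is an integer $D=D(S)\ge1$ with the following property. If $\phi\in\mathcal P_n$ has mean zero and $m\ge\max(n,3)$, there is a polynomial $\psi\in\mathcal P_{Dm}$ of mean zero such that*
$$
\|\psi\|_\infty\le(C\log m)^s(n/m)^{s/2}\|\phi\|_\infty,\qquad
\|\Pi\psi-\Pi\phi\|_{(n)}\le\frac Cm\|\phi\|_\infty.
$$

*Proof.* Normalize $\|\phi\|_\infty=1$, and let $F$ be the average in Lemma 9. Then $\Pi F=\Pi\phi$ and $|F|\le1$. Also $F\in\mathcal P_{cm}$, where $c=1+\lceil\log_2(N_1\cdots N_s)\rceil$. Put
$$
p=(s+1)\log m,\qquad t=e\,(3p)^s(n/m)^{s/2},\qquad G=\max(-t,\min(F,t)).
$$
For every $w\in\mathcal W_n$, Lemma 9 and Markov's inequality give
$$
\int|F-G|\,w\le\int_{\{|F|>t\}}w\le e^{-p}=m^{-s-1}.
$$

By Bernstein's inequality, $F$ has Lipschitz constant at most $2\pi2^{cm}$, and hence so does $G$. Let $D=2c+2$, $d=2^{Dm}-1$ and $\widetilde G=K_d*G$. Since $\int_{-1/2}^{1/2}|y|K_d(y)\,dy\le C(d+1)^{-1/2}$, we have $\|\widetilde G-G\|_\infty\le C2^{-m}$. Therefore
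$$
\int|\widetilde G-F|\,w\le Cm^{-s-1}\qquad(w\in\mathcal W_n).
$$
Taking $w=1$ shows that $|\int\widetilde G|\le Cm^{-s-1}$.

Put $\psi=\widetilde G-\int\widetilde G$. Then $\|\psi\|_\infty\le2t$. Lemma 8, applied to $\psi-F\in\mathcal P_{Dm}$, gives
$$
\|\Pi\psi-\Pi\phi\|_{(n)}\le C(2Dm)^sm^{-s-1}\le C'/m.\qquad∎
$$

### Proof of Theorem 2

Suppose a solution is a unit of $\mathcal A_\gamma$ with $\gamma\le s/2$. Its series satisfies $\|u_r\|_\infty=O(L^{s/2})$, so $u=0$ by Proposition 6.

For the construction, fix a real trigonometric polynomial $\phi$ of mean zero. Put $m_j=2^{j^2}$ and $n_j=Dm_j$. Choose $J$ so large that $\phi\in\mathcal P_{n_J}$ and $m_{j+1}\ge n_j$ for all $j\ge J$.

Start with $\phi_J=\phi$ and apply Lemma 10 successively with $(n,m)=(n_j,m_{j+1})$. This gives mean-zero polynomials $\phi_j\in\mathcal P_{n_j}$ with
$$
\|\phi_{j+1}\|_\infty\le(Cj^2)^s(n_j/n_{j+1})^{s/2}\|\phi_j\|_\infty,
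$$
$$
\|\Pi\phi_{j+1}-\Pi\phi_j\|_{(n_j)}\le C\|\phi_j\|_\infty/m_{j+1}.
$$
Since $n_j/n_{j+1}=2^{-2j-1}$, for large $J$ we have $\|\phi_j\|_\infty\le\|\phi\|_\infty$ for all $j\ge J$. Multiplying the first inequalities also gives
$$
\|\phi_j\|_\infty\le C_{\phi,J}\,n_j^{-s/2}e^{Cj\log j}.\tag{7}
$$
By the second inequality, $\Pi\phi_j$ converges coefficientwise to an invariant series $u$, and
$$
\|u-\Pi\phi_j\|_{(n_j)}\le C\|\phi\|_\infty/m_{j+1}\qquad(j\ge J).\tag{8}
$$

Lemma 8 gives $\|\Pi\phi_j\|_{(n_j)}\le(2n_j)^s\|\phi_j\|_\infty$. With (7) and (8), this yields
$$
\|u\|_{(n_j)}\le C_{\phi,J}\,n_j^{s/2}e^{Cj\log j}.
$$
If $n_{j-1}<n\le n_j$, then $n_j\le4^jn$ and $j=O(\sqrt{\log n})$. Hence, for large $n$,
$$
\|u\|_{(n)}\le C_{\phi,J}\,n^{s/2}\exp\bigl(C\sqrt{\log n}\,\log\log n\bigr).\tag{9}
$$

In particular $\hat u(k)$ grows at most like a power of $\log|k|$, so $g_u$ is defined in the disc. Now use
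$$
u_r=(1-r)^2\sum_{d\ge0}(d+1)r^d\,K_d*u.
$$
The weights sum to $1$. By (9), the terms with $d>(1-r)^{-2}$ contribute $o(1)$. For the other terms we may apply (9) with $n=O(L)$. Thus
$$
\|u_r\|_\infty=O\Bigl(L^{s/2}\exp\bigl(C_0\sqrt{\log L}\,\log\log L\bigr)\Bigr),\tag{10}
$$
where $C_0$ depends only on $S$.

It remains to prescribe the initial coefficients. The invariant series satisfying (10) form a real vector space. Map it to the finite-dimensional space of complex vectors $(\hat u(k))$, indexed by the primitive $k\in[1,d]$. The polynomial $\phi$ was arbitrary, and by (8) the constructed series tends coefficientwise to $\Pi\phi$ as $J\to\infty$. The map therefore has dense range, and so it is onto.

Choose $u$ with the same coefficients for primitive $k\in[1,d]$ as the series of $f$. By invariance, the coefficients agree for all $1\le k\le d$. Then $g=f(0)g_u$ equals $f+O(z^{d+1})$ and satisfies (2) with $C_S=C_0+1$.

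By (2), $g$ is a unit of $\mathcal A_\gamma$ for every $\gamma>s/2$. Taking $f=\exp\sum_{N\in S}z^N$ makes $g$ nonconstant. ∎

## 6. Two endpoint examples

The first example is a sum of Riesz products.

**Proposition 11.** *For $s=2$ there is a nonconstant solution that is cyclic in $\mathcal A_1$.*

*Proof.* Choose an integer $d\ge1$ with $N_2^d\ge3N_1$. Put
$$
\Lambda_k=\{N_1^aN_2^b:\ a,b\ge0,\ da+b=k\},\qquad
R_k(x)=\prod_{\lambda\in\Lambda_k}(1+\cos2\pi\lambda x).
$$
For $k<0$ the set is empty and $R_k=1$.

Successive elements of $\Lambda_k$ have ratio at least $3$, and all are at least $2^{k/d}$. A nonempty signed sum of distinct elements thus has modulus at least $2^{k/d-1}$. Consequently
$$
R_k\ge0,\qquad\int R_k=1,\qquad0\le\hat R_k\le1,\qquad
\hat R_k(l)=0\ \text{ for }0<|l|<2^{k/d-1}.
$$
So $u=\sum_{k\ge0}(R_k-1)$ is a well-defined series, and $\hat u(1)\ge1/2$.

For $k\ge0$, the set $\Lambda_k$ consists of $N_1\Lambda_{k-d}$ and one integer not divisible by $N_1$. It also consists of $N_2\Lambda_{k-1}$ and at most one integer not divisible by $N_2$. Since $U_N(\phi\,T_N\psi)=\psi\,U_N\phi$, we get
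$$
U_{N_1}R_k=R_{k-d},\qquad U_{N_2}R_k=R_{k-1}.
$$
Thus $u$ is invariant.

Let $u^{(j)}=\sum_{k\ge j}(R_k-1)$. Each summand satisfies
$$
P_r*(R_k-1)\ge-1,\qquad
\sum_{l\ne0}\hat R_k(l)r^{|l|}\le\frac{2r^{2^{k/d-1}}}{1-r}\le\frac{4\cdot2^{-k/d}}{(1-r)^2}.
$$
Use the first bound for the $O(L)$ indices with $2^{k/d}\le(1-r)^{-2}$, and the second for the rest. This gives $u^{(j)}_r\ge-CL$, uniformly in $j$. The second bound also shows that $g_{u^{(j)}}$ is defined in the disc and tends to $1$ locally uniformly as $j\to\infty$.

Hence $g_u\in\mathcal A_1$, and $g_{u^{(j)}}\to1$ in the norm $\sup|f|e^{-(C+1)L}$. Each $g_{u^{(j)}}$ is $g_u$ times the exponential of a polynomial. The closure of the ideal $g_u\mathcal A_1$ therefore contains $1$, so $g_u$ is cyclic. ∎

The second example uses the Burkholder–Gundy form of Wald's identity [BG].

**Proposition 12.** *For $s=1$ there is a nonconstant zero-free solution in $\mathcal N_{1/2}$ whose $\kappa_{1/2}$-singular measure vanishes.*

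*Proof.* Write $N=N_1$. Let $\xi=1_{[0,1/N)}-1_{[1/N,2/N)}$ and $\xi_k=T_{N^k}\xi$. The $\xi_k$ are independent, have mean zero, and satisfy $|\xi_k|\le1$. For an arc $J$ define
$$
\mu(J)=\sum_{k\ge0}\int_J\xi_k.
$$
The terms are $O(N^{-k})$ uniformly in $J$, so $\mu$ is a premeasure without atoms. It is invariant because $U_N\xi_0=0$ and $U_N\xi_{k+1}=\xi_k$.

Put $Y_n=\sum_{k<n}\xi_k$. Then $\mu(I)=\int_IY_n$ for $I\in\mathcal D_n$, and in particular $\mu\ne0$.

Let $F$ be $\kappa_{1/2}$-Carleson, with complementary arcs $J$. Let $\tau(x)$ be the least $n\ge1$ such that the interval of $\mathcal D_n$ containing $x$ misses $F$. This is a stopping time, and $\tau(x)\le C\log(e/\operatorname{dist}(x,F))$. By (D) and (3),
$$
\int\sup_n|Y_{n\wedge\tau}|\le C\int\sqrt\tau\le C\sum_J\kappa_{1/2}(|J|)<\infty.
$$
Dominated convergence gives $\int Y_\tau=0$.

The arcs $J_n=J\cap\{\tau\le n\}$ increase to $J$ and satisfy $\mu(J_n)=\int_{J_n}Y_\tau$. Hence $\mu(J)=\int_JY_\tau$, and so
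$$
\sum_J|\mu(J)|\le C\sum_J\kappa_{1/2}(|J|),\qquad\sum_J\mu(J)=0.
$$
For finite $F$, the inequality says that $\mu$ has bounded $\kappa_{1/2}$-variation. The equality says that $\mu_{\rm sing}=0$. Now apply (A). ∎

## 7. Proofs of Theorems 1, 3 and 4

**Proof of Theorem 1.** The two solutions are zero-free by [D, Theorem 55]. By (A), their quotient corresponds to an invariant premeasure of bounded $\kappa_\gamma$-variation with zero singular measure. Proposition 7 gives $\|u_r\|_p=O(L^\gamma)$ for some $p>1$. Proposition 6(1) then gives $u=0$.

For $\gamma>s/2$, Theorem 2 supplies a nonconstant unit. By (B), it has the same singular measure as the constant $1$. For $s=2$ and $\gamma=1$, use Proposition 11 and (B). For $s=1$ and $\gamma=1/2$, use Proposition 12. ∎

**Proof of Theorem 3.** The case $\gamma=0$ is in [D]. Suppose that $0<\gamma<1$ and $\gamma\le s/2$, and let $g=g(0)g_u$ be a solution that is cyclic in $\mathcal A_\gamma$. By (B), its singular measure vanishes. Proposition 7 gives $\|u_r\|_p=O(L^\gamma)$ for some $p>1$. Membership in $\mathcal A_\gamma$ gives $u_r\ge-CL^\gamma$. By Proposition 6, $u=0$.

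This proves all the entries marked true. The entries marked false follow from Theorem 2 and Proposition 11. ∎

**Proof of Theorem 4.** Let $\mathcal F$ consist of the functions $\pm\cos2\pi kx$ and $\pm\sin2\pi kx$, $k\ge1$. Put $a_m\phi=m^{-1}\sum_{j<m}T_{N^j}\phi$. By Birkhoff's theorem, $\phi^*=\lim_ma_m\phi$ exists $\nu$-almost everywhere for every $\phi\in\mathcal F$.

Let $G$ be the invariant set on which all these limits exist and vanish. Then $\int_G\phi\,d\nu=\int_G\phi^*d\nu=0$ for all $\phi\in\mathcal F$. Thus $\nu|_G$ is a multiple of Lebesgue measure, and it is zero because $\nu$ is singular. It follows that $\nu$ is carried by the countably many closed sets
$$
E_{\phi,t}=\{x:\ a_m\phi(x)\ge1/t\ \text{ for all }m\ge t\},\qquad\phi\in\mathcal F,\ t=1,2,\dots.
$$

Fix a nonempty $E=E_{\phi,t}$. If $\operatorname{dist}(x,y)\le N^{-m}$, then $|a_m\phi(x)-a_m\phi(y)|\le C_\phi/m$. So, for large $m$,
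$$
\{y:\operatorname{dist}(y,E)\le N^{-m}\}\subset\{a_m\phi\ge1/(2t)\}.
$$
Lemma 9, with the single generator $N$ and $w=1$, gives $\|a_m\phi\|_p=O(m^{-1/2})$ for every $p\ge2$. The displayed sets therefore have measure $O(m^{-p/2})$ for every $p$.

Hence $E$ is a null set, and the integral in (3) is finite for every $\gamma>0$. So $E$ is $\kappa_\gamma$-Carleson for every $\gamma>0$. By (3), finite unions of such sets have the same property. Since $\nu$ is finite, it is $\kappa_\gamma$-thin in the sense of [D, Definition 36]. ∎

## References

[BG] D. L. Burkholder and R. F. Gundy, *Extrapolation and interpolation of quasi-linear operators on martingales*, Acta Math. 124 (1970), 249–304.

[BLM] L. Bergqvist, A. Limani and B. Malman, *Revisiting cyclic elements in growth spaces*, arXiv:2503.23987.

[BP] P. Burton and J. Panangaden, *Formulations of Furstenberg's ×2×3 conjecture in complex analysis and operator algebras*, arXiv:2410.22701.

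[Bu] D. L. Burkholder, *Sharp inequalities for martingales and stochastic integrals*, Astérisque 157–158 (1988), 75–94.

[D] C. Deninger, *Invariant measures on the circle and functional equations*, arXiv:1111.6416.

[Da] B. Davis, *On the integrability of the martingale square function*, Israel J. Math. 8 (1970), 187–190.

[dLKK] K. de Leeuw, J.-P. Kahane and Y. Katznelson, *Sur les coefficients de Fourier des fonctions continues*, C. R. Acad. Sci. Paris Sér. A 285 (1977), 1001–1003.

[ESS] J.-H. Evertse, H. P. Schlickewei and W. M. Schmidt, *Linear equations in variables which lie in a multiplicative group*, Ann. of Math. 155 (2002), 807–836.

[FP] K. Fukuyama and B. Petit, *Le théorème limite central pour les suites de R. C. Baker*, Ergodic Theory Dynam. Systems 21 (2001), 479–492.

[H] A. Hanine, *Cyclic vectors in Korenblum type spaces*, Math. Scand. 116 (2015), 53–85.

[K1] B. Korenblum, *A Beurling-type theorem*, Acta Math. 138 (1977), 265–293.

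[K2] B. Korenblum, *On a class of Banach spaces of functions associated with the notion of entropy*, Trans. Amer. Math. Soc. 290 (1985), 527–553.

[P] W. Philipp, *Empirical distribution functions and strong approximation theorems for dependent random variables. A problem of Baker in probabilistic number theory*, Trans. Amer. Math. Soc. 345 (1994), 705–727.
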